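\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WSF}{\mathsf{WSF}}
\newcommand{\LE}{\mathsf{LE}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\cyc}{\mathsf{C}}
\newcommand{\arcI}{\mathsf{I}}
\newcommand{\arcJ}{\mathsf{J}}
\newcommand{\Dom}{\mathscr{D}}
\newcommand{\Ret}{\mathscr{R}}
\newcommand{\Model}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\numberwithin{equation}{section}
\newtheoremstyle{paren}{\topsep}{\topsep}{\itshape}{}{\scshape}{}{ }{\thmname{#1}\thmnumber{ (#2)}\thmnote{ {\normalfont(#3)}}}
\theoremstyle{paren}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
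\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{Theorem*}{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\begin{document}

\title{\textbf{Uniform spanning forest on a Cayley graph\\ seen from far along its ray}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the wired uniform spanning forest of a Cayley graph as seen from the $n$th vertex of the ray of the identity. Benjamini, Lyons, Peres and Schramm conjectured in 2001 that the bush attached to this vertex converges in distribution. We prove the conjecture for every finite generating set of every finitely generated group that is not virtually cyclic; earlier results concern the lattices $\Z^d.$ We show that the whole forest converges locally. The limit has a stationary and ergodic two-sided loop-erased random walk as its trunk, and the bushes on the trunk are finite. We first obtain convergence after averaging $n$ over short windows. This is done by splitting the loop-erasure when the growth is faster than quartic, and by a zero-one law when it is at most quartic. We then remove the averaging by switching edges along the ray.
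\end{abstract}

\tableofcontents

\section{Introduction}
\begin{center}
\emph{Throughout, $\Gamma$ is a finitely generated group with no cyclic subgroup of finite index, $o$ is its identity, and $G$ is its right Cayley graph for a symmetric generating set of $D<\infty$ elements, none equal to $o.$}
\end{center}

Identify all vertices outside a ball of $G$ and choose a spanning tree of the resulting finite graph uniformly. As the radius grows, these trees converge in law to a random forest $\FF,$ the \textbf{wired uniform spanning forest} ($\WSF$). The construction is due to Pemantle \cite{Pem} for $\Z^d,$ and the general theory to Benjamini, Lyons, Peres and Schramm \cite{BLPS}. The latter proved that, under our standing assumption, every tree of $\FF$ has one end almost surely \cite[\S 10]{BLPS}. The tree of $o$ is therefore made of a single ray with a finite bush hanging from each of its vertices.

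The bushes are not identically distributed, because the ray has a beginning. Conjecture 15.12 of \cite{BLPS} predicts that their laws settle down as one moves along the ray. The purpose of this paper is to prove it.

\subsection{Basic definitions}
We write $\dist$ for graph distance and $\B(x,R)$ for closed balls. Set $\kappa=2$ if $G$ is bipartite and $\kappa=1$ otherwise. Paths are oriented, and we identify a path with its set of vertices or of edges when convenient. A finite path $\eta$ has $|\eta|$ steps and \textbf{weight} $D^{-|\eta|};$ if it is self-avoiding, $\eta^\circ$ is the set of its vertices other than the endpoints. A \textbf{ray} (a \textbf{double ray}) is a self-avoiding path indexed by $\Z_+$ (by $\Z$). Chronological loop-erasure is denoted by $\LE.$

Let $X$ be simple random walk, with law $\PP^x$ when started at $x$ and with transition probabilities $p_n(x,y).$ Let $\tau_A$ be the hitting time of $A$ and $\tau_A^+$ the first positive time in $A.$ For $A\neq\varnothing,$ the \textbf{Green's function killed on $A$} is $g_A(x,y)=\sum_n\PP^x(X_n=y,\ n<\tau_A).$

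We call $G$ \textbf{low-dimensional} if $|\B(o,R)|\asymp R^d$ for some $d\in\{2,3,4\},$ and \textbf{high-dimensional} otherwise. We use the following consequences of the theorems of Gromov and Varopoulos \cite{Gro,VSC}. In the first case $\Gamma$ has a subgroup of finite index which is either $\Z^d$ or a lattice in the three-dimensional Heisenberg group; in particular $G$ has one end. In the second case $|\B(o,R)|\ge cR^5$ and
\begin{equation}\label{eq:high}
p_n(x,y)\le Cn^{-5/2}\qquad(n\ge1).
\end{equation}

\subsection{Wilson's algorithm and the weights of loop-erased paths}
The facts in this subsection are standard; see \cite[Chapters 9 and 11]{LL} and \cite[Chapters 4 and 10]{LP}. For a finite set $K$ disjoint from $A,$ put $\Phi_A(K)=\det\big(g_A(x,y)\big)_{x,y\in K}.$ This number is at least one and decreases when $A$ grows. For disjoint sets,
\begin{equation}\label{eq:chain}
\Phi_A(K\cup K')=\Phi_A(K)\,\Phi_{A\cup K}(K').
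\end{equation}
For distinct $x,y\in A,$ an \textbf{$A$-excursion} from $x$ to $y$ is a path from $x$ to $y$ that is outside $A$ at all intermediate times. Let $H_A(x,y)$ be the total weight of these paths. A \textbf{random} $A$-excursion is one chosen with probability proportional to its weight. The $A$-excursions with loop-erasure $\eta$ have total weight
\[
W_A(\eta)=D^{-|\eta|}\Phi_A(\eta^\circ),
\]
which is unchanged if $\eta$ is reversed. Given that the loop-erasure of a random $A$-excursion to $y$ begins with a path $\omega$ ending at $x'\ne y,$ the part of the excursion after its last visit to $x'$ is a random $(A\cup\omega)$-excursion from $x'$ to $y.$ This is the \textbf{domain Markov property}.

Let $O_N$ be the complement of $\B(o,N).$ By Wilson's algorithm \cite{Wil}, the branch from $x$ to $O_N$ in the uniform spanning tree with $O_N$ wired is the loop-erasure of a walk from $x$ stopped on $O_N.$ It equals a given self-avoiding path $\eta,$ stopped on $O_N,$ with probability
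\begin{equation}\label{eq:branch}
D^{-|\eta|}\Phi_{O_N}(\eta\setminus O_N).
\end{equation}
If $G$ is transient, the ray of $o$ in $\FF$ has the law of $\LE(X[0,\infty))$ \cite[Theorem 5.1]{BLPS}.

For $A\ne\varnothing,$ let $\WSF_A$ be the limit law of the uniform spanning tree with $A\cup O_N$ wired into one vertex. It is the determinantal measure on edges with kernel
\begin{equation}\label{eq:kernel}
D^{-1}\big(g_A(e^-,f^-)-g_A(e^-,f^+)-g_A(e^+,f^-)+g_A(e^+,f^+)\big).
\end{equation}
The events that two disjoint finite sets of edges are present are negatively correlated. Identifying vertices of a finite graph makes its uniform spanning tree stochastically smaller \cite{FM}.

\subsection{Definition of the bushes and summary of this paper}
Let $\gamma^x$ be the ray of $\FF$ starting at $x,$ and write $\gamma=\gamma^o=(v_n)_{n\ge0}.$ The \textbf{$n$th bush} $b_n$ is the component of $v_n$ in $\FF$ after the edges of $\gamma$ are deleted, multiplied on the left by $v_n^{-1}.$ The \textbf{view from $v_n$} is the path
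\[
\Xi^n=(v_n^{-1}v_{n+i})_{i\ge -n}.
\]
Views belong to the space of self-avoiding paths $\xi$ with $\xi_0=o,$ indexed by $\Z$ or by a half-line $[-n,\infty).$ This space is compact for coordinatewise convergence. A function on it is \textbf{local} if it depends on finitely many coordinates. The shift is $(\theta\xi)_i=\xi_1^{-1}\xi_{i+1},$ so that $\theta\Xi^n=\Xi^{n+1}.$ We denote by $\Omega$ the subspace of double rays, and call a law on $\Omega$ \textbf{stationary} if $\theta$ preserves it.

Our main result is the following.

\begin{Theorem*}[Theorem (\ref{thm:main})]
The pairs $(\Xi^n,v_n^{-1}\FF)$ converge in law. The limit consists of a stationary ergodic double ray $\Xi$ together with a sample of $\WSF_\Xi.$ The bushes $b_n$ converge in total variation to an almost surely finite random tree.
\end{Theorem*}

In sect.~\ref{sec:reroute} we describe how the law of $\gamma$ changes when a finite piece is replaced by another one. We also show that, unless $G$ is a tree, the changes of length obtained by going round cycles the other way generate a group containing $\kappa\Z.$

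Sections \ref{sec:high} to \ref{sec:low} establish an averaged form of the main result.

\begin{Theorem*}[Theorems (\ref{thm:high}) and (\ref{thm:low})]
There is a stationary law $\mu,$ ergodic under $\theta^\kappa,$ such that the average of the laws of $\Xi^j$ over $n\le j<n+m$ tends to $\mu$ whenever $m/\log(2+n+m)\to\infty.$
\end{Theorem*}

In high dimension a positive proportion of times split the walk into two disjoint parts. The loop-erasure is then a juxtaposition of finite pieces, and the ergodic theorem applies. In low dimension the two-sided walk has no such time. There we characterise the limit by its behaviour under rerouting, which we call the Gibbs property, and prove:

\begin{Theorem*}[Corollary (\ref{cor:unique})]
A low-dimensional Cayley graph carries at most one stationary Gibbs law.
\end{Theorem*}

The idea is to split the path at a shell instead of a time. If the two pieces inside the shell and the two pieces outside it all enter it in a regular way, they can be joined through disjoint tubes, and their weight factorises up to constants. For independent loop-erased walks, irregular behaviour at a fixed fraction of the scales below $R$ has probability less than any prescribed power of $1/R,$ once ``regular'' is defined generously enough. On the other hand, stationarity bounds a Gibbs law by $|\B(o,R)|$ times a mixture of laws of independent loop-erased walks. So most scales are regular under the Gibbs law too.

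In sect.~\ref{sec:main} we remove the averaging. Before time $n$ the ray meets order $n$ cycles at which the exchange of one edge alters its length. These exchanges preserve $\WSF,$ and they let us move the index $n$ by any multiple of $\kappa$ that is $o(\sqrt n).$ Our proof gives no rate of convergence.

\subsubsection{Two-sided loop-erased walk and the lattice with drift}
The closest earlier results are on $\Z^d$ with its usual generators. Lawler \cite{Law83} proved convergence of the views for $d\ge5$ by means of cut times. Lawler, Sun and Wu \cite{LSW} treated $d=4$ through sharp asymptotics of escape probabilities, and pointed out the consequence for Conjecture 15.12. Lawler \cite{Law20} constructed the two-sided loop-erased walk for $d=2,3.$ His main theorem concerns a loop-erased walk in a large domain conditioned to pass through the origin, and it comes with a polynomial error bound. Its proof rests on a separation lemma and on a coupling across scales. We know of no earlier treatment of general groups. We use neither a separation lemma nor lattice symmetries, and we observe the path at a deterministic index, as the conjecture requires.

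A related work is Martinez Dibene's study of the lattice with drift in one coordinate \cite{MD}. To prove one-endedness there, he fixes the first branch of Wilson's algorithm, cuts loop-erased walks at levels that are visited only once, and treats the pieces scale by scale with Green's function bounds. We take up the idea of cutting the loop-erasure, on graphs where no drift supplies such levels. Splitting times, which go back to Lawler, replace them in sect.~\ref{sec:high}, and the shells of sect.~\ref{sec:zeroone} loosely resemble them.

Several other ingredients have known ancestors. Factorisation up to constants across an annulus was used by Kesten for the incipient infinite cluster \cite{Kes86}, and by Masson \cite{Mas} and Lawler \cite{Law20} for loop-erased walk. Changing the length of a path by exchanging local patterns is Kesten's device for self-avoiding walk \cite{Kes63}. The extremal choice of a cycle in (\ref{prop:gaps}) is modelled on Tutte's argument for non-separating cycles \cite{Tut}.

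\section{Rerouting the first branch}\label{sec:reroute}
\subsection{The law of the first branch and of the remaining forest}
Sets of vertices carry the product topology. If $A$ and $A'$ contain a vertex $a$ and agree on $\B(o,N),$ then
\[
|g_A(x,y)-g_{A'}(x,y)|\le g_{\{a\}}(x,y)-g_{\{a\}\cup O_N}(x,y),
\]
and the right side tends to zero as $N\to\infty.$ Hence, using (\ref{eq:kernel}),
\begin{equation}\label{eq:cont}
g_A(x,y),\ \Phi_A(K)\text{ and }\WSF_A\text{ are continuous in }A\text{ among sets containing }a.
\end{equation}

Let $\omega,\omega'$ be finite self-avoiding paths with the same first vertex and the same last vertex. Let $\Dom(\omega,\omega')$ be the set of rays and double rays $\xi$ that contain $\omega$ as a subpath and meet $\omega'$ only at vertices of $\omega.$ The \textbf{rerouting} $T\xi$ is obtained by substituting $\omega'$ for $\omega.$ It is a bijection onto $\Dom(\omega',\omega).$ Put
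\[
w(\xi)=W_A(\omega')/W_A(\omega),\qquad A=\xi\setminus\omega^\circ .
\]
By (\ref{eq:cont}), $w$ is a bounded continuous function of the vertex set of $\xi.$

\begin{Proposition}\label{prop:first}
\begin{enumerate}
\item Given $\gamma,$ the edges of $\FF$ not in $\gamma$ have law $\WSF_\gamma.$
\item If $\nu$ is the law of $\gamma^x,$ then for all $\omega,\omega'$ as above and all measurable $f\ge0,$
\begin{equation}\label{eq:gibbs}
\int_{\Dom(\omega',\omega)}f\,d\nu=\int_{\Dom(\omega,\omega')}(f\circ T)\,w\,d\nu .
\end{equation}
\end{enumerate}
\end{Proposition}
\begin{proof}
With $O_N$ wired and added to the killing sets, (a) is the Markov property of the uniform spanning tree, and (b) follows from (\ref{eq:branch}) and (\ref{eq:chain}). Couple the finite trees so that they converge to $\FF$ almost surely. For any vertex $v,$ the set of vertices whose ray contains $v$ is finite, by one-endedness. Once a finite tree agrees with $\FF$ on all edges touching that set, $v$ has the same descendants and the same parent in both. So the branch of $x$ converges to $\gamma^x$ both coordinatewise and as a set of vertices. By (\ref{eq:cont}) we may pass to the limit for local test functions, and this suffices.
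\end{proof}

A probability measure $\nu$ on $\Omega$ is a \textbf{Gibbs law} if (\ref{eq:gibbs}) holds whenever $\omega$ and $\omega'$ both contain $o;$ here $T\xi$ is indexed so that it is at $o$ at time zero.

We mostly use (\ref{eq:gibbs}) in conditional form. Suppose we condition on data that fix an initial part and a final part of the path, with union $A.$ Countably many middle parts $\eta$ are compatible with the data, and any two differ by a rerouting. Their conditional probabilities are therefore proportional to $W_A(\eta).$

\subsection{Detours}
A \textbf{detour} is a triple $(\cyc,x,z),$ where $\cyc$ is a cycle and $x,z$ are two of its vertices from which there start two disjoint rays having no other vertex in $\cyc.$ Its \textbf{gap} is the absolute difference of the lengths of the two arcs of $\cyc$ between $x$ and $z.$ A path \textbf{takes} the detour if, for some $u\in\Gamma,$ it runs in either direction along one of the arcs of $u\cyc$ between $ux$ and $uz,$ and contains no other vertex of $u\cyc.$

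\begin{Proposition}\label{prop:gaps}
If $G$ is not a tree, then $\kappa$ is an integer combination of gaps of detours.
\end{Proposition}
\begin{proof}
Since the growth is at least quadratic, a finite set $K$ has at least $c|K|^{1/2}$ neighbours outside it \cite{CSC}. So two vertices cannot separate a large ball from infinity, and Menger's theorem gives three disjoint rays. Join them into a tree. This tree has a vertex from which three otherwise disjoint rays start, and by transitivity every vertex of $G$ has that property. Thus
\begin{equation}\label{eq:three}
\text{every finite nonempty set has at least three neighbours outside it.}
\end{equation}
By Menger's theorem again, three disjoint rays start from any cycle $\cyc,$ and we may assume that they have no further vertex in $\cyc.$

Call a vertex of $\cyc$ \emph{exposed} if it is adjacent to an infinite component of $G\setminus\cyc.$ There are at least three such vertices. The \emph{hull} of $\cyc$ is the union of $\cyc$ with the finite components of $G\setminus\cyc;$ it is finite.

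\begin{Lemma}
All vertices of a cycle whose hull has minimal size are exposed.
\end{Lemma}
\begin{proof}[Proof of lemma]
Otherwise there are consecutive exposed vertices $x,y$ with a nonempty open arc $\arcI$ between them. Delete the exposed vertices from $G.$ The component of $\arcI$ lies in the hull, so by (\ref{eq:three}) it has an exposed neighbour other than $x$ and $y.$ Hence the hull contains a path from $\arcI$ to $\cyc\setminus(\arcI\cup\{x,y\})$ whose inner vertices are off $\cyc.$ Close this path by the arc of $\cyc$ through $x.$ The new cycle lies in the hull of $\cyc$ and misses the exposed vertex $y.$ Its hull is contained in that of $\cyc$ and omits $y,$ a contradiction.
\end{proof}

Take such a cycle, adjacent vertices $x,y$ on it, and three disjoint rays leaving it from $z_1,z_2,z_3.$ Follow a ray leaving $\cyc$ from $x$ until it first meets one of the three, if it ever does, and then follow that one. This shows that $(\cyc,x,z_i)$ is a detour for at least two values of $i.$ The same holds for $y,$ so some $z=z_i$ serves for both. The two gaps have the form $\big|2a-|\cyc|\big|$ and $\big|2a+2-|\cyc|\big|,$ so $2$ is an integer combination of them. If $G$ is not bipartite, any odd cycle carries a detour, and its gap is odd.
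\end{proof}

\begin{Proposition}\label{prop:menger}
Let $(\cyc,x,z)$ be a detour and $\mathscr T$ a family of rays with finite pairwise intersections. Call \emph{route} any ray that starts at $x$ or $z,$ has no other vertex in $\cyc,$ and shares a tail with a member of $\mathscr T.$ Suppose that routes reach at least two members of $\mathscr T,$ and that no vertex lies on all routes. Then there are two disjoint routes.
\end{Proposition}
\begin{proof}
Choose two routes reaching different members. For each of their finitely many common vertices, add a route avoiding it. The union is a finite graph with finitely many disjoint pendant rays, and no single vertex separates $\{x,z\}$ from all of these rays. Apply Menger's theorem to the finite part.
\end{proof}

Two disjoint routes and an arc of $\cyc$ form a double ray that takes the detour.

\subsection{Averaged limits}
A \textbf{window sequence} is a sequence of integer intervals $I_k=[n_k,n_k+m_k)$ with $n_k\ge0$ and $m_k/\log(2+n_k+m_k)\to\infty.$ Parts of $\gamma$ that are far apart in time may be close in space, and they affect the forest. To control this, set
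\[
\Ret_j(R,L)=\{\dist(v_i,v_j)\le R\text{ for some }i\text{ with }|i-j|>L\}.
\]
A law $\mu$ on $\Omega$ is an \textbf{averaged limit} if the following conditions hold.
\begin{description}
\item[$(\mathsf{A1})$] $\mu$ is stationary, and ergodic under $\theta^\kappa.$
\item[$(\mathsf{A2})$] For every window sequence and every local $f,$ \ $m_k^{-1}\sum_{j\in I_k}\EE f(\Xi^j)\to\int f\,d\mu.$
\item[$(\mathsf{A3})$] For every window sequence and every $R,$ \ $\lim_{L\to\infty}\limsup_k m_k^{-1}\sum_{j\in I_k}\PP(\Ret_j(R,L))=0.$
\item[$(\mathsf{A4})$] Every detour is taken with positive $\mu$-probability.
\end{description}

\section{The averaged limit in high dimension}\label{sec:high}
A time $t$ is \textbf{splitting} for a one-sided or two-sided walk if no vertex is visited both at a time $\le t$ and at a time $>t.$

\begin{Theorem}\label{thm:high}
Every high-dimensional Cayley graph has an averaged limit.
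\end{Theorem}
\begin{proof}
Let $(X_t)_{t\in\Z}$ be the two-sided walk with $X_0=o,$ and let $\sigma$ be the shift of its independent increments. By (\ref{eq:high}), only finitely many pairs $s\le0\le t$ satisfy $X_s=X_t.$ Choose one with $t-s$ maximal. Then the walk before $s$ and the walk after $t$ meet only at the pair of times $(s,t).$ Some deterministic pair has this property with positive probability, and by independence of increments so does $(0,0).$ Thus $0$ is splitting with positive probability. By ergodicity, splitting times are unbounded in both directions.

Starting from a splitting time $t_0,$ let $t_{i+1}$ be the time of the last visit to $X_{t_i+1}.$ The vertices $X_{t_i}$ form $\LE(X[t_0,\infty)),$ and the sequence $(t_i)$ contains every later splitting time. Letting $t_0\to-\infty$ therefore defines a shift-equivariant set $\mathscr L\subset\Z$ of \emph{retained} times. On $\{0\in\mathscr L\},$ the positions at these times form an element $\Xi(X)$ of $\Omega.$ Let $\mu$ be its conditional law.

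\smallskip\noindent\textsc{Proof of $(\mathsf{A1})$.} The first-return map of $\sigma$ to $\{0\in\mathscr L\}$ is measure preserving and ergodic, and $(\Omega,\mu,\theta)$ is a factor of it. Suppose that $\kappa=2$ and that the square of the return map is not ergodic. Then the return map has an eigenfunction $f$ with eigenvalue $-1.$ Let $t\ge0$ be the first retained time and put $\tilde f(X)=(-1)^tf(\sigma^tX).$ As $G$ is bipartite, consecutive retained times differ by odd numbers. Hence $\tilde f\circ\sigma=-\tilde f,$ which is impossible because $\sigma$ is mixing.

\smallskip\noindent\textsc{Proof of $(\mathsf{A2})$ and $(\mathsf{A3})$.} Realise $\gamma$ as $\LE(X[0,\infty)).$ Let $t\ge0$ be the first splitting time of the two-sided walk and let $\xi=\Xi(\sigma^tX).$ The law of $\xi$ is absolutely continuous with respect to $\mu,$ since $t$ takes countably many values. The loop-erasure splits at $t,$ so there is a finite random $a$ with $v_{a+i}=v_a\xi_i$ for all $i\ge0.$

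For local $f,$ the averages of $f\circ\theta^j$ over $I_k$ converge to $\int f\,d\mu$ in $L^1(\mu),$ by stationarity and the ergodic theorem. Evaluated at $\xi,$ they thus converge in probability. They differ from the averages of $f(\Xi^j)$ by $O((a+1)/m_k).$ This gives $(\mathsf{A2}).$

Let $f_L$ be the indicator that a double ray visits $\B(o,R)$ at some time outside $[-L,L].$ Then $\int f_L\,d\mu\to0$ by self-avoidance. So the average of $f_L(\theta^j\xi)$ over $I_k$ tends to zero in probability as $L\to\infty,$ uniformly in $k.$ The proportion of $j\in I_k$ for which $\Ret_j(R,L)$ occurs exceeds this average by at most $C_R(a+1)/m_k.$ This gives $(\mathsf{A3}).$

\smallskip\noindent\textsc{Proof of $(\mathsf{A4})$.} Fix a detour $(\cyc,x,z)$ with its two rays, and start independent walks $X^u$ from all vertices $u.$ Almost surely they have finite pairwise intersections, by (\ref{eq:high}), and each has infinitely many splitting times. The probability that $X^u$ hits a given finite set tends to zero as $u\to\infty.$ Hence, for every vertex $v,$ infinitely many $u$ on each of the two rays have $X^u$ disjoint from $\cyc\cup\{v\}.$ One of the two rays avoids $v,$ so (\ref{prop:menger}) applies to the family of all $\LE(X^u).$

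We obtain a double ray that takes the detour and whose two ends follow $\LE(X^u)$ and $\LE(X^{u'})$ for some $u\ne u'.$ Take late splitting times $t,t'$ of these walks, and let $\pi$ be the part of the double ray between $X^u_t$ and $X^{u'}_{t'}.$ The walks $X^u[t,\infty)$ and $X^{u'}[t',\infty)$ are disjoint, avoid $\cyc$ and never return to $\pi.$ There are countably many choices of $(u,u',t,t',\pi).$ So for some deterministic $\pi,$ two independent walks from its endpoints have these three properties with positive probability. Consequently, with positive probability $X[0,|\pi|]$ is a translate of $\pi,$ all its times are splitting, and $\Xi(X)$ takes the detour.
\end{proof}

\section{Green's function bounds in low dimension}\label{sec:green}
In sections \ref{sec:green} to \ref{sec:low}, $G$ has growth degree $d\in\{2,3,4\}.$ Constants depend only on $G$ unless we say otherwise. The scale $r$ is always taken large in terms of the parameters $b,h,\delta,\varepsilon$ below.

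\subsection{Basic geometry and standard estimates}
The graph $G$ is quasi-isometric to a group $\Model,$ which is either $\R^d$ with the Euclidean norm or the Heisenberg group with the Kor\'anyi norm. In both cases there are dilations that scale the metric. They give polar coordinates $\Sigma\times(0,\infty)$ off the identity, in which the second coordinate is the norm and $\Sigma$ is homeomorphic to a sphere of dimension at least one.

Fix a quasi-isometry $\varphi:G\to\Model$ sending $o$ to the identity. Put $\rho(v)=\norm{\varphi(v)},$ and let $\varphi_r$ be $\varphi$ followed by dilation by $1/r.$ The function $\rho$ is Lipschitz, so we may fix $h_0>0$ such that $\rho$ varies by at most $r/8$ over distance $4h_0r.$ Every curve in $\Model$ is followed within distance $O(1/r)$ by the $\varphi_r$-image of a path of $G.$

We use the following known estimates \cite{HSC,Del}; see also \cite{Bar}. For $n\ge\max(1,\dist(x,y)),$
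\begin{equation}\label{eq:hk}
p_n(x,y)\le Cn^{-d/2}e^{-c\dist(x,y)^2/n},\qquad (p_n+p_{n+1})(x,y)\ge cn^{-d/2}e^{-C\dist(x,y)^2/n}.
\end{equation}
For $R\ge1,$ the mean exit time from $\B(x,R),$ starting at $x,$ is $\asymp R^2.$ The values on $\B(x,R)$ of a nonnegative function harmonic on $\B(x,2R)$ are comparable (Harnack's inequality). The Green's function killed outside $\B(x,2R)$ is at least $cR^{2-d}$ between any two points of $\B(x,R).$

Chaining the last two facts gives the following. Suppose $u$ and $u'$ are joined by a path in $\{\rho\le10r\}$ whose $br$-neighbourhood avoids $A.$ Then, for every $f\ge0$ harmonic off $A,$
\begin{equation}\label{eq:harnack}
f(u)\le C(b)f(u')\qquad\text{and}\qquad g_A(u,u')\ge c(b)\,r^{2-d}.
\end{equation}
Since $\Sigma$ is connected, this applies to any two points of a shell $\{a\le\rho/r\le a'\},$ $0<a<a'<10,$ as soon as a fixed wider shell avoids $A.$

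\subsection{Some sums of the Green's function}
A set is \textbf{thick} at scale $r$ if it contains a path of diameter at least $r/\Lambda$ inside $\B(o,\Lambda r).$ We fix $\Lambda$ so large that two kinds of sets are thick: paths from $o$ to $\{\rho\ge r/100\},$ and rays that start in $\{\rho\le900r\}.$

A \textbf{trial of radius $hr$} is a time interval that begins at a stopping time $t$ and ends when the walk leaves $\B(X_t,hr).$

\begin{Proposition}\label{prop:occupation}
Let $A$ be thick at scale $r$ and let $x$ be any vertex.
\begin{enumerate}
\item $\sum_{\rho(z)\le10r}g_A(x,z)\le Cr^2.$
\item Consider successive non-overlapping trials of radius $hr$ whose balls lie in $\{\rho\le10r\}\setminus A.$ The $\PP^x$-expected number of those that begin before $\tau_A$ is at most $Ch^{-2}.$
\end{enumerate}
\end{Proposition}
\begin{proof}
For $d\ge3,$ (a) follows by summing (\ref{eq:hk}). Let $d=2.$ Choose $z_1,\dots,z_m$ on the given path, with $m\asymp r$ and $\dist(z_i,z_j)\ge|i-j|.$ Start the walk in $\{\rho\le10r\},$ and let $V$ count its visits to these points during $[r^2,2r^2].$ By (\ref{eq:hk}), $\EE V\ge cm$ and
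\[
\EE V^2\le C\sum_{i,j}\Big(1+\log\frac{m}{1+|i-j|}\Big)\le Cm^2 .
\]
So, from anywhere in $\{\rho\le10r\},$ the walk hits $A$ within $2r^2$ steps with probability at least $c.$ The strong Markov property gives (a). Each trial in (b) contributes at least $ch^2r^2$ in conditional mean to the occupation time in (a), and (b) follows.
\end{proof}

\subsection{How a loop-erased excursion enters a shell}
Let $\psi$ be either $\rho/r$ or $10-\rho/r;$ the two choices describe outward and inward motion. Fix $h\le h_0,$ $\varepsilon\le1/2$ and a level $s\in[1,2].$ For $x\in A,$ define the probabilities of escape and of local escape
\begin{align*}
e(A,x)&=\PP^x\big(\tau_{\{\psi\ge3\}}<\tau_A^+\big),\\
\ell(A,x)&=\PP^x\big(\tau_{\{\psi\ge s+\varepsilon\}}<\min(\tau_A^+,\tau_{\B(x,hr)^\complement})\big).
\end{align*}

\begin{Proposition}\label{prop:onescale}
There are a constant $c_0>0$ and a function $q(\delta),$ tending to zero with $\delta,$ with the following property. Let $A$ be thick at scale $r$ and disjoint from $\{1/2<\psi<19/2\}.$ Let $Y$ be a random $A$-excursion from a vertex of $\{\psi\le1/2\}$ to a vertex $y$ of $\{\psi\ge19/2\}.$
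\begin{enumerate}
\item If $1\le\psi(z)\le3$ and $\delta\le h_0,$ then $Y$ visits $\B(z,\delta r)$ with probability at most $q(\delta).$
\item Let $s$ be uniform in $[1,2]$ and independent of $Y.$ Let $\omega$ be $\LE(Y)$ stopped at its first vertex $x=x(s)$ with $\psi\ge s.$ Then
\[
\PP\big(\ell(A\cup\omega,x)<c_0\,e(A\cup\omega,x)\big)\le C\varepsilon h^{-2}.
\]
\end{enumerate}
\end{Proposition}
\begin{proof}
Put $K=\{3/4\le\psi\le37/4\}.$ After it first visits $K,$ the excursion is the Doob transform of the walk killed on $A$ by the function $u\mapsto\PP^u(X_{\tau_A}=y).$ By (\ref{eq:harnack}), the values of this function on $K$ are comparable. Thus an event decided at a stopping time at which the path is in $K$ is at most $C$ times more likely for $Y$ than for the killed walk. In particular (\ref{prop:occupation})(b) holds for trials of $Y$ that begin in $K.$

To prove (a), we may work with the killed walk started at the first point of $Y$ in $K.$ This point is outside $\B(z,h_0r).$ Begin a trial of radius $3h_0r$ whenever the walk is in $\B(z,h_0r)$ and no trial is running. The expected number of trials is bounded, each begins at distance $\lfloor h_0r\rfloor$ from $z,$ and $\B(z,\delta r)$ can be visited only during a trial.

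Let $M\ge1.$ A trial lasts longer than $Mr^2$ with probability at most $C/M.$ By (\ref{eq:hk}), the unkilled walk from its starting point makes on average at most $CMr^{2-d}$ visits to $z$ in $(M+1)r^2$ steps. From any point of $\B(z,\delta r)$ it makes at least $cr^{2-d}\log(1/\delta)$ visits in $r^2$ steps. A trial therefore meets $\B(z,\delta r)$ with probability at most $C/M+CM/\log(1/\delta).$ Taking $M=\sqrt{\log(1/\delta)}$ for small $\delta$ proves (a).

We turn to (b). Call the level $s$ \emph{slow} if $Y,$ after its last visit to $x(s),$ leaves $\B(x(s),hr)$ no later than it reaches $\{\psi\ge s+\varepsilon\}.$ Begin a trial of radius $hr/2$ whenever $Y$ is in $K$ and no trial is running, and let $V$ be the number of trials. If $s$ is slow and $s+\varepsilon\le s'\le2,$ the last visits to $x(s)$ and $x(s')$ belong to different trials. So each coset of $\varepsilon\Z$ contains at most $V$ slow levels, and the slow levels have Lebesgue measure at most $\varepsilon V.$ Hence
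\[
\PP(s\text{ is slow})\le C\varepsilon h^{-2}.
\]

Now condition on $s$ and $\omega,$ and put $f(u)=\PP^u(X_{\tau_{A\cup\omega}}=y).$ Let $f_-$ and $f_+$ be the minimum and maximum of $f$ on $\{3\le\psi\le4\}.$ Then $f_+\le C_1f_-$ by (\ref{eq:harnack}). Also $f\le f_+$ on $\{\psi\le3\},$ since a path from there to $y$ must visit that shell. Finally $H_{A\cup\omega}(x,y)\ge e(A\cup\omega,x)f_-.$ The domain Markov property gives
\[
\PP(s\text{ is not slow}\mid s,\omega)\le C_1\,\frac{\ell(A\cup\omega,x)}{e(A\cup\omega,x)}.
\]
Take $c_0=1/(2C_1).$ On the event in (b), the level is slow with conditional probability at least $1/2.$ This proves (b).
\end{proof}

\section{A zero-one law for Gibbs laws}\label{sec:zeroone}
\subsection{Setup}
The \textbf{legs} of $\xi\in\Omega$ are the rays $(\xi_{-i})_{i\ge0}$ and $(\xi_i)_{i\ge0}.$ Fix a scale $r$ and levels $s,s'\in[1,2].$ The \textbf{inner piece} $\alpha$ consists of the two legs up to their first vertices $x_1,x_2$ with $\rho\ge sr.$ The \textbf{outer piece} $\beta$ consists of the two legs from their last vertices $y_1,y_2$ with $\rho\le(10-s')r$ onwards; it does not record the times of these vertices. We call $x_i$ and $y_i$ the \textbf{tips}. For $\alpha$ we define $e$ and $\ell$ with $\psi=\rho/r$ and level $s.$ For $\beta$ we use $\psi=10-\rho/r$ and level $s'.$

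Given $(\delta,h,\varepsilon),$ a piece $A\in\{\alpha,\beta\}$ is \textbf{good} if each of its tips $x$ is at distance more than $\delta r$ from the other leg of that piece and satisfies $\ell(A,x)\ge c_0\,e(A,x).$ These definitions make sense for any two rays from $o,$ disjoint or not.

With $A=\alpha\cup\beta,$ set
\[
Z(\alpha,\beta)=\sum_{\eta_1,\eta_2}W_A(\eta_1)\,W_{A\cup\eta_1}(\eta_2),
\]
the sum being over disjoint self-avoiding $A$-excursions $\eta_i$ from $x_i$ to $y_i.$ By (\ref{eq:chain}), under any Gibbs law,
\begin{equation}\label{eq:conditional}
\text{the conditional probability of $\alpha$ given $\beta$ is proportional to }D^{-|\alpha|}\Phi_\beta(\alpha)Z(\alpha,\beta).
\end{equation}

\subsection{Splitting at a shell}
\begin{Proposition}\label{prop:split}
For every $\delta\in(0,h_0]$ there is $h=h(\delta)\in(0,\delta)$ such that the following holds for every $\varepsilon\in(0,1/2]$ and all large $r.$ If $\alpha$ and $\beta$ are good and $O=\{\rho\ge5r\},$ then
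\[
\Phi_\beta(\alpha)Z(\alpha,\beta)\asymp r^{4-2d}\,\Phi_O(\alpha)\prod_{i=1,2}e(\alpha,x_i)\,e(\beta,y_i).
\]
The implicit constants depend only on $G,$ $\delta$ and $\varepsilon.$
\end{Proposition}
\begin{proof}
We treat the determinant, the upper bound for $Z$ and the lower bound for $Z$ in turn. Note that $\beta$ is thick and contained in $O.$

\smallskip\noindent\textsc{I. The determinant.} For $x,x'\in\alpha,$ put
\[
M(x,x')=\EE^x\Big[\PP^{X_{\tau_O}}\big(X_{\tau_{\alpha\cup\beta}}=x'\big)\Big].
\]
As matrices indexed by $\alpha,$ we have $g_\beta=g_O+Mg_\beta.$ By (\ref{eq:harnack}), $M(x,x')\le CM(o,x'),$ so that $\operatorname{tr}M^m\le C\sum_xM^m(o,x).$ The sum of $M^m(o,x)$ over $x$ and $m\ge1$ is the expected number of round trips from $\alpha$ to $O$ and back before $\tau_\beta.$ Each round trip contains a trial of radius $h_0r$ that begins on arrival at $O.$ By (\ref{prop:occupation})(b) the sum is bounded, and therefore
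\[
\frac{\Phi_\beta(\alpha)}{\Phi_O(\alpha)}=\frac1{\det(\mathrm{Id}-M)}=\exp\sum_{m\ge1}\frac{\operatorname{tr}M^m}{m}\in[1,C].
\]

\smallskip\noindent\textsc{II. Upper bound.} Let $A=\alpha\cup\beta.$ The number $Z(\alpha,\beta)$ is the total weight of the pairs of $A$-excursions $Y_i$ from $x_i$ to $y_i$ such that $Y_2$ avoids $\LE(Y_1).$ So it is at most $H_A(x_1,y_1)H_A(x_2,y_2).$ Cut an excursion at its first vertex $u$ with $\rho\ge3r$ and at its last vertex $u'$ with $\rho\le7r.$ By Harnack's inequality, $g_A(u,u')$ is comparable with the average of $g_A(u,\cdot)$ over $\B(u',h_0r).$ By (\ref{prop:occupation})(a) this is at most $Cr^{2-d}.$ Reversing the last part of the excursion, we obtain
\[
H_A(x_i,y_i)\le Cr^{2-d}e(\alpha,x_i)\,e(\beta,y_i).
\]

\smallskip\noindent\textsc{III. Lower bound.} We confine the two excursions to disjoint tubes.

\begin{Lemma}\label{lem:tubes}
For every $\delta'>0$ there is $b>0$ with the following property. Let $(a_1,a_2)$ and $(a_1',a_2')$ be two pairs of points of $\Sigma,$ each pair at distance at least $\delta'.$ There are sets $\mathrm T_1,\mathrm T_2\subset\Model$ at distance at least $b$ such that:
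\begin{enumerate}
\item $\mathrm T_i$ contains the $b$-neighbourhoods of $\{a_i\}\times[1,5/2]$ and of $\{a_i'\}\times[15/2,9];$
\item $\mathrm T_i\cap(\Sigma\times[t,t'])$ is path-connected whenever $1\le t<t'\le9.$
\end{enumerate}
\end{Lemma}
\begin{proof}[Proof of lemma]
On a sphere of dimension at least one, an isotopy carries any ordered pair of distinct points to any other. Choose homeomorphisms $f_t$ of $\Sigma,$ continuous in $t,$ equal to the identity for $t\le3$ and constant for $t\ge7,$ with $f_7(a_i)=a_i'.$ Take disjoint compact path-connected neighbourhoods $V_i$ of $a_i,$ and set
\[
\mathrm T_i=\{(f_t(a),t):a\in V_i,\ 1/2\le t\le10\}.
\]
These disjoint compact sets serve, with a single $b>0,$ for all quadruples near the given one. The set of admissible quadruples is compact, so $b$ can be chosen uniformly.
\end{proof}

The points $\varphi_r(x_1)$ and $\varphi_r(x_2)$ are at distance at least $c\delta,$ and their norms differ by $O(1/r).$ Their angular coordinates $a_1,a_2$ are thus at distance at least some $\delta'(\delta)>0.$ The same is true of the angular coordinates $a_1',a_2'$ of $\varphi_r(y_1),\varphi_r(y_2).$ Apply the lemma. Choose $h<\delta$ so small that, for large $r,$ the map $\varphi_r$ sends every ball of radius $hr$ into the ball of radius $b$ about the image of its centre.

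Let $U_i$ be the set of vertices outside $A$ whose image is at distance less than $b/2$ from $\mathrm T_i.$ The sets $U_1,U_2$ are disjoint, and $U_i$ contains all vertices of $\B(x_i,hr)\cup\B(y_i,hr)$ outside $A.$ Suppose that
\[
u\in\B(x_i,hr),\quad\rho(u)\ge(s+\varepsilon)r,\qquad u'\in\B(y_i,hr),\quad\rho(u')\le(10-s'-\varepsilon)r.
\]
The images of $u$ and $u'$ are joined by a curve in $\mathrm T_i\cap(\Sigma\times[s+\varepsilon,10-s'-\varepsilon]).$ A path of $G$ following this curve has its $c\min(b,\varepsilon)r$-neighbourhood in $U_i.$ By (\ref{eq:harnack}), the paths from $u$ to $u'$ within $U_i$ have total weight at least $c(\delta,\varepsilon)r^{2-d}.$

Juxtapose a local escape from $x_i,$ such a path, and a reversed local escape from $y_i.$ The three parts can be recovered from the result. So the $A$-excursions from $x_i$ to $y_i$ through $U_i$ have total weight at least
\[
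c(\delta,\varepsilon)\,r^{2-d}\ell(\alpha,x_i)\,\ell(\beta,y_i)\ \ge\ c(\delta,\varepsilon)\,c_0^2\,r^{2-d}e(\alpha,x_i)\,e(\beta,y_i).
\]
Every pair of such excursions, one for each $i,$ is disjoint and is counted in $Z(\alpha,\beta).$
\end{proof}

\subsection{Most scales are good}
Let $\zeta$ be a pair of disjoint rays that start at vertices $z_1,z_2$ at distance $R\ge1$ from $o$ and have no other vertex in $\B(o,R).$ Take independent loop-erased random $(\zeta\cup\{o\})$-excursions from $o$ to $z_1$ and to $z_2,$ and continue them along $\zeta.$ Denote by $\QQ_\zeta$ the law of the resulting two legs.

\begin{Proposition}\label{prop:domination}
If $\mu$ is a stationary Gibbs law, then for every measurable set $E$ of pairs of legs,
\[
\mu(E)\le|\B(o,R)|\,\sup_\zeta\QQ_\zeta(E).
\]
\end{Proposition}
\begin{proof}
Decompose according to the first vertex $z$ of the double ray in $\B(o,R)$ and to its time, and shift that time to zero. By stationarity, $\mu(E)$ is the sum over $z$ of the $\mu$-probability of the following event: the translate $z\xi$ first meets $\B(o,R)$ at time zero, passes through $o,$ and has its legs from $o$ in $E.$

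Fix $z.$ Restrict to the event that $z\xi$ first meets the ball at time zero and has more than one vertex in it. Condition on the parts $\zeta$ of $z\xi$ up to its first vertex $z_1=z$ in the ball and from its last vertex $z_2$ in the ball. By the Gibbs property, the middle part is $\eta$ with probability $W_\zeta(\eta)/H_\zeta(z_1,z_2).$ If $\eta$ passes through $o,$ let $\eta_1,\eta_2$ be its two halves. By (\ref{eq:chain}) and monotonicity,
\[
W_\zeta(\eta)\le g_\zeta(o,o)\,W_{\zeta\cup\{o\}}(\eta_1)\,W_{\zeta\cup\{o\}}(\eta_2).
\]
Counting only the excursions that visit $o,$ we also have
\[
H_\zeta(z_1,z_2)\ge g_\zeta(o,o)\,H_{\zeta\cup\{o\}}(o,z_1)\,H_{\zeta\cup\{o\}}(o,z_2).
\]
So the conditional probability of $\eta$ is at most the $\QQ_\zeta$-probability of $(\eta_1,\eta_2).$ Each $z$ therefore contributes at most $\sup_\zeta\QQ_\zeta(E).$
\end{proof}

\begin{Proposition}\label{prop:good}
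Let $\mu$ be a stationary Gibbs law and $a>0.$ There are $\delta$ and $\varepsilon$ such that, with $h=h(\delta),$ for arbitrarily large $r$ one can choose $s,s'\in[1,2]$ with $\mu(\alpha\text{ and }\beta\text{ are good})\ge1-a.$
\end{Proposition}
\begin{proof}
Let $n$ be large. For $n\le k\le2n+1,$ let $\alpha_k,\beta_k$ be the pieces at scale $r_k=100^k,$ with independent uniform levels $s_k,s_k'.$ Let $R$ be the least integer such that $\B(o,R-1)$ contains $\{\rho\le10r_{2n+1}\}.$ Polynomial growth gives $|\B(o,R)|\le e^{C_2n},$ with $C_2$ depending only on $G.$

Work under $\QQ_\zeta$ and fix $n<k\le2n.$ Condition on $\alpha_{k-1}$ and on the levels $s_j$ with $j<k.$ The two legs continue independently. Leg $i$ continues as a loop-erased random $A_i$-excursion to $z_i,$ where $A_i$ is the union of $\zeta$ with leg $i$ of $\alpha_{k-1}.$ Proposition (\ref{prop:onescale}) applies at scale $r_k$ with $\psi=\rho/r_k.$

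By part (a) and independence, each tip of $\alpha_k$ is farther than $\delta r_k$ from the other leg, except with probability $2q(\delta).$ Suppose this happens, and let $\omega_i$ be the new part of leg $i.$ Then $\ell(\alpha_k,x_i)=\ell(A_i\cup\omega_i,x_i),$ because the two sets agree on $\B(x_i,hr_k).$ Moreover $e(\alpha_k,x_i)\le e(A_i\cup\omega_i,x_i),$ because $\alpha_k$ contains the part of $A_i\cup\omega_i$ in $\{\psi\le4\}.$ By part (b), the conditional probability that $\alpha_k$ is not good is at most
\[
p=2q(\delta)+C\varepsilon h(\delta)^{-2}.
\]

Next condition instead on $\beta_{k+1}$ and on the levels $s_j'$ with $j>k,$ and read the legs backwards. Since $W$ is invariant under reversal, leg $i$ continues as a loop-erased random $A_i$-excursion to $o,$ where $A_i$ is now the union of $\zeta\cup\{o\}$ with leg $i$ of $\beta_{k+1}.$ This set is thick at scale $r_k.$ The same argument with $\psi=10-\rho/r_k$ bounds the conditional probability that $\beta_k$ is not good by $p.$

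Thus, for each of the two kinds of pieces, the probability that at least $an/3$ of the $n$ pieces are not good is at most $2^np^{an/3},$ provided $p\le1.$ Choose first $\delta$ and then $\varepsilon$ so that $2e^{C_2}p^{a/3}<1.$ The proof of (\ref{prop:domination}) compares probabilities path by path, so it is unaffected by adjoining the independent levels. Hence these two events have probability tending to zero under $\mu$ as well. The expected proportion of $k\in(n,2n]$ for which $\alpha_k$ or $\beta_k$ is not good is then at most $2a/3+o(1).$ Some $k$ and some values of its levels satisfy the claim.
\end{proof}

\subsection{Statement and proof of the zero-one law}
\begin{Theorem}\label{thm:zeroone}
Let $\mu$ be a stationary Gibbs law on a low-dimensional Cayley graph. Every Borel set $E\subset\Omega$ that is invariant under reroutings has $\mu$-measure zero or one.
\end{Theorem}
\begin{proof}
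Suppose that $m=\min(\mu(E),\mu(E^\complement))>0.$ Take $\delta,h,\varepsilon$ from (\ref{prop:good}) with $a=m/4.$ Given $0<t<m/4,$ choose a local event $E_0$ with $\mu(E\triangle E_0)<t.$ Take $r,s,s'$ from (\ref{prop:good}), with $r$ so large that (\ref{prop:split}) holds and $\alpha$ determines $E_0.$ By invariance, $\beta$ determines $E.$

Let $\mathscr G$ be the event that both pieces are good. By (\ref{eq:conditional}) and (\ref{prop:split}), the law of $(\alpha,\beta)$ restricted to $\mathscr G$ lies between two constant multiples of a product measure. Therefore
\[
\frac{m^2}{4}\le\mu(\mathscr G\cap E_0\cap E)\,\mu(\mathscr G\cap E_0^\complement\cap E^\complement)\le C(\delta,\varepsilon)\,\mu(E_0\cap E^\complement)\,\mu(E_0^\complement\cap E)\le C(\delta,\varepsilon)\,t^2 .
\]
This is false for small $t.$
\end{proof}

\begin{Corollary}\label{cor:unique}
A low-dimensional Cayley graph has at most one stationary Gibbs law, and any such law is ergodic under $\theta^\kappa.$
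\end{Corollary}
\begin{proof}
If $\xi'$ is a rerouting of $\xi,$ then $\theta^i\xi$ and $\theta^{i'}\xi'$ have the same forward leg for some $i,i'\ge0$ with $\xi_i=\xi'_{i'}.$ In particular $i\equiv i'$ modulo $\kappa.$ So for local $f,$ the upper limit of $n^{-1}\sum_{j<n}f\circ\theta^{\kappa j}$ is invariant under reroutings. By (\ref{thm:zeroone}) it is almost surely constant, which proves ergodicity. The mean of two stationary Gibbs laws is again one. It is thus ergodic, and the two laws coincide.
\end{proof}

\section{The averaged limit in low dimension}\label{sec:low}
\subsection{Returns of the ray}
We first show that the ray cannot spend long near its past, even at an exceptional deterministic time.

\begin{Proposition}\label{prop:log}
Fix $R\ge1,$ and let $V_n$ be the number of $j>n$ with $\dist(v_j,\gamma[0,n])\le R.$ Then $\EE V_n\le C_R\log(n+2).$
\end{Proposition}
\begin{proof}
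Wire $O=O_N,$ with $N>n+2R,$ and write the branch of $o$ as a loop-erased walk. Let $\omega$ be a self-avoiding path of $n$ steps from $o.$ The probability that the branch begins with $\omega$ and has $V_n\ge k$ is at most
\[
D^{-n}\Phi_O(\omega)\,\PP^{\omega_n}\big(\tau_O<\tau_\omega^+,\text{ and $X$ is within $R$ of $\omega$ at $k$ positive times before }\tau_O\big).
\]
From distance at most $R,$ the walk hits $\omega$ within $R$ steps with probability at least $D^{-R}.$ It therefore survives until the $k$th of these times with probability at most $C_Re^{-c_Rk}.$ It is then at some $z\in\B(o,n+R),$ and must still reach $O$ before $o.$ The function $g_O(\cdot,o)/D$ is the voltage of a unit current, and that current is at most one on each edge. Hence
\[
\PP^z(\tau_O<\tau_o)=1-\frac{g_O(z,o)}{g_O(o,o)}\le\frac{D(n+R)}{g_O(o,o)}.
\]
By (\ref{eq:chain}), $\Phi_O(\omega)=g_O(o,o)\Phi_{O\cup\{o\}}(\omega\setminus\{o\}).$ The sum of $D^{-n}\Phi_{O\cup\{o\}}(\omega\setminus\{o\})$ over the paths $\omega$ ending at a given vertex $u$ is at most the weight of all paths from $o$ to $u$ that do not return to $o.$ By reversal, this weight is $\PP^u(\tau_o<\infty)\le1.$ Summing over $u$ and letting $N\to\infty,$ we get
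\[
\PP(V_n\ge k)\le C_R\,|\B(o,n)|\,(n+R)\,e^{-c_Rk}.
\]
Since the growth is polynomial, the proposition follows.
\end{proof}

\begin{Proposition}\label{prop:A3}
Condition $(\mathsf{A3})$ holds.
\end{Proposition}
\begin{proof}
Consider a window $I=[n,n+m).$ At most $1+V_n+|\B(o,R)|V_{n+m-1}$ indices $j\in I$ are such that $\gamma$ visits $\B(v_j,R)$ at a time outside $I.$ By (\ref{prop:log}), the mean of this number is $o(m)$ along a window sequence.

For $i\ge0$ and $z\in\B(o,R),$ let $E(i,z)$ be the event that $\gamma$ first visits $\B(v_iz,R)$ at time $i$ and last visits it after time $i+L.$ Each remaining $j\in I$ for which $\Ret_j(R,L)$ occurs gives a pair $(i,z),$ with $i\in I$ and $v_iz=v_j,$ for which $E(i,z)$ occurs. Different $j$ give different pairs. It is thus enough to show that $\PP(E(i,z))\to0$ as $L\to\infty,$ uniformly in $i$ and $z.$

Suppose that the first visit to the ball is at time $i,$ at the vertex $x,$ and that the last one is at a vertex $y\ne x.$ Condition on the parts of $\gamma$ up to $x$ and from $y$ on, and call their union $A.$ By (\ref{prop:first})(b), the middle part has law $W_A(\cdot)/H_A(x,y).$ The set $A$ meets the ball only at $x$ and $y,$ so $H_A(x,y)\ge D^{-2R}.$ The middle part therefore has more than $L$ steps with probability at most
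\[
D^{2R}\max_{\dist(x,y)\le2R}\PP^x(L<\tau_y<\infty).
\]
By transitivity this is a maximum of finitely many terms, and it tends to zero.
\end{proof}

\subsection{Identification of the limit}
\begin{Theorem}\label{thm:low}
Every low-dimensional Cayley graph has an averaged limit. It is the unique stationary Gibbs law.
\end{Theorem}
\begin{proof}
Let $J_k$ be uniform in $I_k$ and independent of $\FF,$ and let $\mu$ be a subsequential limit of the laws of $\Xi^{J_k}.$ Since $m_k\to\infty,$ it is a stationary law on $\Omega.$ By (\ref{prop:A3}), along the subsequence the path $\Xi^{J_k}$ and its vertex set converge jointly to a sample of $\mu$ and its vertex set.

We check that $\mu$ is Gibbs. By translation invariance of $\FF,$
\[
\EE f(\Xi^j)=\sum_x\EE\big[f(\gamma^x);\ \gamma^x_j=o\big],
\]
where $\gamma^x$ is reindexed so as to be at $o$ at time zero. Let $\omega,\omega'$ contain $o,$ and suppose that $\omega'$ makes $t\in\Z$ more steps than $\omega$ before reaching $o.$ Apply (\ref{prop:first})(b) to each $x.$ For local $f$ and $j,j+t\ge0$ we obtain
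\[
\EE\big[f(\Xi^{j+t});\ \Xi^{j+t}\in\Dom(\omega',\omega)\big]=\EE\big[f(T\Xi^j)\,w(\Xi^j);\ \Xi^j\in\Dom(\omega,\omega')\big].
\]
Average over $I_k.$ The shift by $t$ costs $O(1/m_k).$ Both integrands are bounded continuous functions of the path and its vertex set, so (\ref{eq:gibbs}) holds in the limit. Now (\ref{cor:unique}) shows that all subsequential limits agree, and gives $(\mathsf{A1})$ and $(\mathsf{A2}).$

It remains to prove $(\mathsf{A4}).$ Fix a detour $(\cyc,x,z)$ and $\xi\in\Omega.$ For any vertex $v,$ one of the two rays of the detour avoids $v.$ That ray enters the unique infinite component of $G\setminus(\cyc\cup\{v\}),$ which contains tails of both legs of $\xi.$ So (\ref{prop:menger}) applies to the two legs. It gives a double ray that takes the detour and differs from $\xi$ in a finite piece. Moving the origin to an endpoint of that piece, we find $j,\omega,\omega'$ such that $T\theta^j\xi$ is defined and takes the detour. There are countably many such triples, so one of them works with positive $\mu$-probability. Stationarity and (\ref{eq:gibbs}), in which $w>0,$ finish the proof.
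\end{proof}

\section{Convergence of the bushes}\label{sec:main}
We return to an arbitrary $G.$ Let $\mu$ be its averaged limit, given by (\ref{thm:high}) or (\ref{thm:low}).

\subsection{Shifting the index}
\begin{Proposition}\label{prop:shift}
Suppose $G$ is not a tree. There is a constant $R_0$ with the following property. For every sequence $j_n\in\kappa\Z$ with $j_n=o(\sqrt n),$ there are couplings of two copies $\gamma,\gamma'$ of the ray under which, with probability tending to one, some $t\le n/4$ satisfies:
\begin{enumerate}
\item $v'_{i+j_n}=v_i$ for all $i\ge t;$
\item $\gamma[0,t]$ lies within distance $R_0$ of $\gamma'[0,t+j_n].$
\end{enumerate}
\end{Proposition}
\begin{proof}
It suffices to treat $j_n=k_n\Delta,$ where $\Delta>0$ is the gap of one detour, and to obtain $t\le n/8.$ Indeed, by (\ref{prop:gaps}) a general $j_n$ is the sum of a fixed number of such sequences, each $o(\sqrt n).$ Properties (a) and (b) persist when $t$ is increased, so the couplings can be composed.

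Let $(\cyc,x,z)$ be the detour, with arcs $\arcI$ and $\arcJ$ from $x$ to $z.$ By $(\mathsf{A4})$ and stationarity we may relabel and translate it so that $x=o$ and the event
\[
E=\{\xi[0,|\arcI|]=\arcI\text{ and }\xi\cap\arcJ^\circ=\varnothing\}
\]
has positive $\mu$-probability.

\begin{Lemma}\label{lem:sites}
With probability tending to one, $\Xi^j\in E$ for at least $\mu(E)n/2$ indices $j<n.$
\end{Lemma}
\begin{proof}[Proof of lemma]
Any limit in law of the empirical measures of $\Xi^0,\dots,\Xi^{n-1}$ is a random stationary law, and its mean is $\mu$ by $(\mathsf{A2}).$ Since $\mu$ is ergodic, this random law equals $\mu.$ So the frequencies of local events converge in probability. Let $E_L\supset E$ be the local event in which only $\xi[-L,L]$ is required to avoid $\arcJ^\circ.$ If $\Xi^j\in E_L\setminus E,$ then $\Ret_j(|\cyc|,L)$ occurs. Apply $(\mathsf{A3})$ and Markov's inequality, and let $L\to\infty.$
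\end{proof}

Give the elements of $\Gamma$ independent uniform labels, independent of $\FF.$ Say that $u$ is \emph{selected} if its label exceeds that of every $u'\ne u$ with $u'\cyc\cap u\cyc\neq\varnothing.$ The selected translates of $\cyc$ are disjoint. The selection events have a fixed positive probability and a finite range of dependence.

A selected $u$ is a \emph{switch} if $\FF$ contains all edges of $u\cyc$ except one of the two at $u.$ To \emph{flip} the switch is to exchange these two edges. For fixed $u$ this is an involution on a set of spanning trees of each large wired ball, so it preserves the law of $\FF.$ A switch is \emph{active} if $\gamma$ enters $u\cyc$ at $u$ and leaves it at $uz.$ In that case $\gamma$ follows $u\arcI$ or $u\arcJ,$ according to the state of the switch.

Flips do not change the set of switches, nor the forest obtained by contracting their cycles. They therefore preserve the ordered list of active switches. It follows that flipping the $i$th active switch is a measure-preserving involution, and that these involutions commute. So, if there are at least $N$ active switches, the states of the first $N$ are independent fair bits, given the labels and the forest modulo these $N$ flips.

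We claim that there are many active switches. Condition on $\gamma$ and suppose that $\Xi^j\in E.$ If $v_j$ is selected and $\FF$ contains all edges of $v_j\arcJ$ but the first, then $v_j$ is an active switch. By (\ref{prop:first})(a) and Wilson's algorithm, these edges are present with conditional probability at least $D^{-|\arcJ|}.$ For different selected vertices, the corresponding events are negatively correlated. Apply Chebyshev's inequality first to the labels and then to the forest, and use (\ref{lem:sites}). We find $c>0$ such that, with probability tending to one, $\gamma$ has left its $N$th active switch by time $n/8,$ where $N=\lfloor cn\rfloor.$

The time $t$ at which it leaves that switch is $t_0+\Delta S,$ where $t_0$ is unaffected by the flips and $S$ is binomial with parameters $(N,1/2).$ The total variation distance between $S$ and $S+k_n$ is at most $C|k_n|/\sqrt N,$ which tends to zero. Resample the $N$ states so that $S$ increases by $k_n$ with probability tending to one, and keep everything else. The new ray $\gamma'$ satisfies (a), and (b) with $R_0=|\cyc|.$
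\end{proof}

\begin{Proposition}\label{prop:views}
The law of $\Xi^n$ converges to $\mu.$ Moreover, $\lim_{L\to\infty}\limsup_n\PP(\Ret_n(R,L))=0$ for every $R.$
\end{Proposition}
\begin{proof}
If $G$ is a tree, $\gamma$ is a non-backtracking random walk. It is a geodesic, and its increments form a stationary Markov chain. Both claims are then immediate, the limit being $\mu$ by $(\mathsf{A2}).$

Otherwise, put $m=\kappa\lfloor n^{1/3}\rfloor.$ Since (\ref{prop:shift}) holds for every sequence $j_n,$ we have, for local $f$ and uniformly in $j\in\kappa\Z\cap[0,m],$
\[
\EE f(\Xi^{n+j})=\EE f(\Xi^n)+o(1),\qquad\PP(\Ret_n(R,L))\le\PP(\Ret_{n+j}(R+R_0,L))+o(1).
\]
The intervals $[n,n+m)$ form a window sequence. Averaging the second relation and using $(\mathsf{A3})$ proves the second claim.

Let $\nu$ be a subsequential limit of the laws of $\Xi^n.$ The first relation shows that $\nu$ is $\theta^\kappa$-invariant. Applied to $f\circ\theta^i$ and combined with $(\mathsf{A2}),$ it also gives $\mu=\kappa^{-1}\sum_{i<\kappa}\nu\circ\theta^{-i}.$ Thus $\nu\le\kappa\mu.$ As $\mu$ is ergodic under $\theta^\kappa,$ we conclude that $\nu=\mu.$
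\end{proof}

\subsection{The main theorem}
Let $\Xi$ have law $\mu,$ and let $\FF_\infty$ be the union of $\Xi$ with a sample of $\WSF_\Xi.$ Define the bushes $(b_i^\infty)_{i\in\Z}$ along $\Xi$ in the same way as the $b_n$ along $\gamma.$ They form a stationary sequence.

\begin{Theorem}\label{thm:main}
Let $G$ be a Cayley graph of a finitely generated group that is not virtually cyclic.
\begin{enumerate}
\item $(\Xi^n,v_n^{-1}\FF)$ converges in law to $(\Xi,\FF_\infty).$
\item Almost surely, every $b_i^\infty$ is finite.
\item For every $k\ge0,$ the law of $(b_{n+i})_{|i|\le k}$ converges in total variation to that of $(b_i^\infty)_{|i|\le k}.$
\end{enumerate}
In particular, Conjecture 15.12 of \cite{BLPS} holds.
\end{Theorem}
\begin{proof}
By (\ref{prop:views}), $\Xi^n$ and its vertex set converge jointly to $\Xi$ and its vertex set. By (\ref{prop:first})(a), the remaining edges of $v_n^{-1}\FF$ have conditional law $\WSF_{\Xi^n}.$ All these vertex sets contain $o,$ so (\ref{eq:cont}) gives (a).

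For (b), condition on $\Xi=\xi$ and fix $k.$ Let $\FF'$ have the law of $\FF$ conditioned to contain the path $\xi[0,k].$ This event has positive probability, so the trees of $\FF'$ have one end. In finite volume, the conditioning amounts to identifying $\xi_0,\dots,\xi_k,$ and $\WSF_\xi$ is obtained by further identifications. We may therefore couple the forests so that the edges of $\FF_\infty$ outside $\xi$ belong to $\FF'.$ Deleting the edges of $\xi[0,k]$ from $\FF'$ leaves $\xi_0,\dots,\xi_k$ in different components, and only one of these is infinite. Hence at most one of $b_0^\infty,\dots,b_k^\infty$ is infinite. By stationarity, each is infinite with probability at most $1/(k+1).$ Letting $k\to\infty$ proves (b).

Finally, the event that $2k+1$ consecutive bushes equal prescribed finite trees is a local event of the path and the forest. Its probability converges by (a), and the limits sum to one by (b). Scheff\'e's lemma gives (c).
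\end{proof}

\end{document}
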